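\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Primordial fluctuations from couplings of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the late time spectrum of an inflaton coupled to a general de Sitter invariant environment, keeping the noise and dissipation kernels to all orders. The amplitude is an explicit convergent product, built from the response of the homogeneous system. The formula holds for any number of fields, including the continua produced by nonlinear couplings, and for any constant masses and mixings. It contains the recent exact two field spectrum as a special case. For a derivative coupling to a conformal operator of dimension $1<d<2$ we remove the cutoff and obtain the strong coupling law, including its coefficient.
\end{abstract}

\maketitle

\section{Introduction}

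Inflation traces cosmic structure back to the fluctuations of a light field. This field must interact with other matter, which acts on it as an environment and supplies both noise and dissipation. Calzetta and Gonorazky \cite{CG}, in a line of work that includes \cite{CH}, computed the spectrum generated by the noise for several nonlinear couplings. They found scale invariance for conformal environments, a logarithmic tilt in the presence of an infrared cutoff, and an amplitude quadratic in the coupling. To get there they dropped the dissipation, stopped the time integrals at horizon crossing, and estimated the amplitude in order of magnitude.

Much has been learned since. The Langevin equation reproduces the quantum correlators only if the initial fluctuations of the inflaton are retained \cite{CRV}. Its leading secular terms have been resummed for scalar and fermionic environments \cite{Boy}. When the coupling preserves all de Sitter isometries, the self energy can be summed by harmonic analysis \cite{dS}.

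That last method fails for the leading coupling of a rolling, shift symmetric inflaton, namely $\dot\phi\,\mathcal O$, which breaks the de Sitter boosts. When $\mathcal O$ belongs to a conformal sector, the correction to the spectrum is known at lowest order in the mixing \cite{Green}, and recent work on such sectors also assumes weak mixing \cite{PY}. When $\mathcal O$ is a single free field \cite{CW}, Huenupi, Mu\~noz, Palma and Sypsas have found the spectrum at any mixing \cite{HMPS}. Their solution has been rederived in Laplace space \cite{BPR}, and extended to unequal sound speeds \cite{HPS} and to power law inflation \cite{PR}. These results are the closest to ours. They all concern two fields, whose equations reduce to ones of hypergeometric or Heun type, and \cite{HMPS} leaves the case of more fields open. For many fields, the late time scaling dimensions have been studied in \cite{Werth}. A nonlinear coupling is harder still, since a composite operator creates a continuum of masses.

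Our goal is to solve the general case. We shall obtain three results.
\begin{enumerate}
\item The exact late time spectrum for any number of fields, finite or infinite, with arbitrary constant mass and mixing matrices, provided one mode outgrows the others. This is eqn.~(\ref{main}).
\item For the coupling $\dot\phi\,\mathcal O$, a formula that involves only the two point function of $\mathcal O$, eqn.~(\ref{Rder}), with a proof that its cutoff can be removed.
\item For a conformal operator, the strong coupling law (\ref{strong}).
\end{enumerate}
The word ``exact'' refers to the theory defined by the noise and dissipation kernels, that is, to the linear Langevin equation posed in \cite{CG} and to its derivative analogue. Higher cumulants of $\mathcal O$ are not included.

The idea is that the amplitude of the growing mode is measured by a single decaying solution, and that the expansion of this solution in Bessel functions obeys a two term recursion, however many fields there are. The tools are classical. Neumann series are treated in \cite{Watson}, connection coefficients were extracted from limits of recursions in \cite{SS}, and infinite products for Stokes matrices appear in \cite{TX}.

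We derive the general formula in Section II. Section III applies it to cubic and Yukawa couplings, and Section IV to derivative couplings. Section V collects the results and their limitations. The estimates needed for conformal environments are proved in the Appendix.

\section{Fluctuation generation from a general environment}

\subsection{The model}

We work on a fixed de Sitter background with $H=1$ and $a=e^t=-1/\tau$, and write $x=k/a$. The spectrum of the inflaton fluctuation is defined by $\langle\phi_{\bf k}\phi_{\bf k'}\rangle=(2\pi)^3\delta({\bf k}+{\bf k'})\Delta_k$.

A coupling $\phi\,\mathcal O$ to an operator of zero mean leads to the Langevin equation
\begin{equation}
(-\Box+m_\phi^2)\phi(1)-\int d^4x_2\sqrt{-g}\,D(1,2)\phi(2)=j(1).
\label{langevin}
\end{equation}
The dissipation kernel is $D=i\theta(t_1-t_2)\langle[\mathcal O(1),\mathcal O(2)]\rangle$, and the noise $j$ has covariance $N=\frac12\langle\{\mathcal O(1),\mathcal O(2)\}\rangle$. For the coupling $\dot\phi\,\mathcal O$ both kernels carry time derivatives. This description keeps the quadratic part of the influence action. Nothing else survives if the environment consists of $\mathcal N\to\infty$ independent species with couplings of order $\mathcal N^{-1/2}$.

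We assume that $\mathcal O$ has a K\"all\'en--Lehmann representation \cite{KL}. This means that its two point function is the integral of the Bunch--Davies two point function of a free field of mass $\mu$ against a positive measure $d\rho(\mu^2)$. We define
\begin{equation}
G(s)=\int\frac{d\rho(\mu^2)}{s+\mu^2}.
\label{G}
\end{equation}
At $s=l(l+3)$ this is the coefficient of the Euclidean two point function on the $l$th harmonic of the four sphere. For now we impose a cutoff $\mu\le\Lambda$.

Let $\sigma$ be a free field with values in $L^2(\rho)$ and mass matrix $\mu^2$, and let $\lambda\in L^2(\rho)$ be the constant function $1$, so that $|\lambda|^2=\int d\rho$. Then $\lambda\cdot\sigma$ has the same two point function as $\mathcal O$, and so produces the same kernels $D$ and $N$. We may therefore set $\mathcal O=\lambda\cdot\sigma$. Collecting all fields in a vector $\chi=(\phi,\sigma)$, we arrive at
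\begin{equation}
S=\int dt\,d^3x\;a^3\left[\frac12|\dot\chi|^2-\frac{|\nabla\chi|^2}{2a^2}+\dot\chi\cdot\Omega\chi-\frac12\chi\cdot M\chi\right].
\label{action}
\end{equation}
Here $\Omega$ is antisymmetric and $M$ is symmetric, since a symmetric part of $\Omega$ can be moved into $M$ by partial integration. In the rest of this section they are \emph{arbitrary} bounded operators of these types on a real Hilbert space. They need not commute, and they need not be small.

Writing $\chi=a^{-3/2}\psi$, each real Fourier mode obeys
\begin{equation}
\mathcal L\psi\equiv\left[(x\partial_x)^2-2\Omega\,x\partial_x+M-\tfrac94+x^2\right]\psi=0.
\label{mode}
\end{equation}
Without the gradient term, $x^zw$ is a solution when $K(z)w=0$, where
\begin{equation}
K(z)=z^2-2z\Omega+M-\tfrac94,\qquad K(-z)=K(z)^T .
\end{equation}

We make one assumption, that a single mode outgrows the others. Precisely, there are $\nu>0$ and $\delta>0$ such that the only singularity of $K(z)^{-1}$ in ${\rm Re}\,z\ge\nu-\delta$ is a simple pole at $z=\nu$, with residue of rank one. There are then real vectors $u,v$ with
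\begin{equation}
K(-\nu)u=0,\qquad K(\nu)v=0,\qquad u\cdot K'(\nu)v=2\nu ,
\label{uv}
\end{equation}
the last equation being a choice of normalization. We shall verify the assumption in each application.

\subsection{Wronskian account of fluctuation generation}

We need the behavior of solutions at both ends of the time axis. The proofs are deferred to subsection D. At late times, every solution satisfies
\begin{equation}
x^\nu(\psi,\dot\psi)\to A\,(u,\nu u)
\label{late}
\end{equation}
for some amplitude $A$. At early times we put $\psi=x^{-1/2+\Omega}\xi$, where $x^\Omega$ is a rotation in field space. Equation (\ref{mode}) becomes
\begin{equation}
\xi''+\xi=-x^{-2}\,x^{-\Omega}(M-2-\Omega^2)\,x^{\Omega}\,\xi ,
\label{xi}
\end{equation}
so $\xi$ is asymptotically a set of unit oscillators. For the quantum field $\xi\to(be^{ix}+b^\dagger e^{-ix})/\sqrt2$, and the Bunch--Davies state is annihilated by $b$.

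Suppose we have found a real solution $F=x^\nu v+O(x^{\nu+2})$. At early times it has the form
\begin{equation}
F=x^{-1/2+\Omega}\left(\alpha e^{ix}+\bar\alpha e^{-ix}\right)+O(x^{-3/2})
\label{early}
\end{equation}
for some complex vector $\alpha$. The Wronskian
\[
W=F\cdot\dot\psi-\dot F\cdot\psi+2F\cdot\Omega\psi=\xi_F'\cdot\xi-\xi_F\cdot\xi'
\]
is conserved. At late times, (\ref{uv}) and (\ref{late}) give $W=A\,u\cdot(2\nu-2\Omega)v=2\nu A$. At early times, $W=i\sqrt2\,(\alpha\cdot b^\dagger-\bar\alpha\cdot b)$. Therefore
\begin{equation}
\langle A^2\rangle=\frac{|\alpha|^2}{2\nu^2},\qquad
\Delta_k\simeq u_\phi^2\,a^{-3}x^{-2\nu}\langle A^2\rangle ,
\label{A2}
\end{equation}
where $u_\phi$ is the inflaton component of $u$. The whole problem is reduced to finding $|\alpha|$ for one classical solution.

\subsection{Exact evaluation of the spectrum}

Let $\nu_m=\nu+2m$. Define $T_{-1}=0$, $T_0=v$, and
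\begin{equation}
T_m=K(\nu_m)^{-1}K(-\nu_m)\,T_{m-1},\qquad m\ge1 .
\label{T}
\end{equation}
The inverses exist by our assumption. Since $K(-z)-K(z)=4z\Omega$, the $m$th factor is
\[
1+\frac{2\Omega}m+O(m^{-2})=\left(\frac m{m-1}\right)^{2\Omega}+O(m^{-2}).
\]
The leading term is a rotation and the errors are summable. Hence $T_m$ is bounded, and there is a real vector $T_\infty$ with
\begin{equation}
T_m=(2m)^{2\Omega}\,T_\infty+O(1/m).
\label{Tinf}
\end{equation}

We claim that the solution we need is
\begin{equation}
F(x)=2^\nu\Gamma(\nu+1)\sum_{m\ge0}(-1)^mJ_{\nu_m}(x)\,(T_m-T_{m-1}).
\label{neumann}
\end{equation}
It has the required behavior at small $x$. Bessel's equation and the identities $2zJ_z=x(J_{z-1}+J_{z+1})$ and $2J_z'=J_{z-1}-J_{z+1}$ give, for any constant vector $w$,
\begin{equation}
\mathcal L(J_zw)=\frac x{2z}\left[J_{z-1}K(z)+J_{z+1}K(-z)\right]w .
\end{equation}
Moreover $K(\nu_m)T_m=K(-\nu_m)T_{m-1}$ for all $m\ge0$, so that
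\[
K(\nu_m)(T_m-T_{m-1})=4\nu_m\Omega T_{m-1},\qquad
K(-\nu_m)(T_m-T_{m-1})=4\nu_m\Omega T_m .
\]
Thus $\mathcal LF$ is proportional to $x\Omega\sum_m(-1)^m(J_{\nu_m-1}T_{m-1}+J_{\nu_m+1}T_m)$. This sum telescopes to zero, which proves the claim.

To extract $\alpha$ we compute the Laplace transform $\hat F(p)=\int_0^\infty e^{-px}F\,dx$ in two ways, at $p=i+\epsilon$ with $\epsilon\to0^+$. From (\ref{early}),
\begin{equation}
\hat F(i+\epsilon)=\Gamma(\tfrac12+\Omega)\,\epsilon^{-1/2-\Omega}\alpha+O(1).
\label{lap1}
\end{equation}
On the other hand, the transform of $J_z$ is $r^z/\sqrt{1+p^2}$, where $r=\sqrt{1+p^2}-p$. Using $1+r^2=2r\sqrt{1+p^2}$, the series gives
\begin{equation}
\hat F(p)=2^{\nu+1}\Gamma(\nu+1)\,r^{\nu+1}\sum_{m\ge0}(-r^2)^m\,T_m .
\label{lap2}
\end{equation}
In our limit $r\to-i$, and $-r^2=e^{-\eta}$ with $\eta=\sqrt{8\epsilon}\,e^{-i\pi/4}+O(\epsilon)$. By (\ref{Tinf}),
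\begin{equation}
\sum_m e^{-\eta m}T_m=2^{2\Omega}\,\Gamma(1+2\Omega)\,\eta^{-1-2\Omega}\,T_\infty+O(|\ln\epsilon|).
\label{lap3}
\end{equation}
We multiply both expressions for $\hat F$ by $\epsilon^{1/2+\Omega}$, whose norm is $\epsilon^{1/2}$, and let $\epsilon\to0$. The duplication formula for $\Gamma(1+2\Omega)$ then yields
\begin{equation}
\alpha=\frac{2^\nu\Gamma(\nu+1)}{\sqrt{2\pi}}\,e^{-i\pi(2\nu+1)/4}\;2^\Omega e^{i\pi\Omega/2}\,\Gamma(1+\Omega)\,T_\infty .
\label{alpha}
\end{equation}
The spectrum of $\Omega$ is imaginary, and at the point $i\omega$ we have
\[
\left|2^{i\omega}e^{-\pi\omega/2}\Gamma(1+i\omega)\right|^2=\pi\omega\coth\pi\omega-\pi\omega .
\]
The last term does not contribute to $|\alpha|^2$, because $T_\infty$ is real and $T_\infty\cdot\Omega T_\infty=0$. Substituting in (\ref{A2}) and restoring $H$, we reach our main result. As $k/aH\to0$,
\begin{equation}
\boxed{\;\Delta_k\simeq u_\phi^2\,R\;\Delta_k^{(\nu)},\qquad
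R=\lim_{m\to\infty}T_m\cdot\pi\Omega\cot(\pi\Omega)\,T_m\;}
\label{main}
\end{equation}
where $T_m$ is the product (\ref{T}), and
\begin{equation}
\Delta_k^{(\nu)}=\frac{4^{\nu-1}\Gamma(\nu)^2}{\pi}\,\frac{H^2}{k^3}\left(\frac k{aH}\right)^{3-2\nu}
\end{equation}
is the spectrum of a free field of index $\nu$. By (\ref{Tinf}), stopping the product at the $m$th factor makes an error $O(1/m)$.

The tilt is thus fixed by the leading zero of $K$, and the amplitude by the values of $K$ at $\pm(\nu+2m)$. Although the amplitude depends on everything that happens around horizon crossing, it is expressed entirely through the dynamics at $k=0$.

The derivation used only the form of (\ref{mode}). It therefore also covers power law inflation, $a\propto(-\tau)^{-n}$, with mixings and masses constant in Hubble units. There one sets $\chi=\sqrt{-\tau}\,\psi/a$ and $x=-k\tau$, takes $K(z)=z^2-2nz\Omega+n^2M-(n+\frac12)^2$, uses $n\Omega$ in the cotangent, and replaces $a^{-3}$ by $-\tau/a^2$ in (\ref{A2}).

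\subsection{Loose ends}

Three points remain to be justified.

First, consider (\ref{late}). At $k=0$ the pair $(\psi,\dot\psi)$ evolves with a bounded, time independent generator, whose resolvent has the singularities of $K(-z)^{-1}$. By our assumption the evolution operator is $e^{\nu t}[\Pi+O(e^{-\delta t})]$, where $\Pi$ is a rank one projection onto $(u,\nu u)$. The gradient term has norm $k^2e^{-2t}$, which is integrable at late times. Variation of constants and Gronwall's inequality show that $e^{-\nu t}$ times the full evolution operator is bounded. Inserting this bound back into the integral equation shows that it converges in norm to an operator with range in that of $\Pi$. This proves (\ref{late}), and also the convergence of the variance in (\ref{A2}).

Second, the operator on the right of (\ref{xi}) has norm $O(x^{-2})$. The same argument shows that $(\xi,\xi')$ approaches a free oscillation with error $O(1/x)$, which is (\ref{early}). It also identifies our state. Suppose the inflaton and the environment are prepared in their uncoupled vacua at $x=x_0$. Then the covariance of $(\xi,\xi')$ is that of the oscillator ground state, which is invariant under rotations, up to $O(1/x_0)$. Our state is the limit $x_0\to\infty$ of this factorized initial condition.

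Third, consider the series. The bound $|J_z(x)|\le(x/2)^z/\Gamma(z+1)$ allows us to differentiate (\ref{neumann}) term by term, and to transform it term by term when ${\rm Re}\,p>1/2$. Both sides of (\ref{lap2}) are analytic for ${\rm Re}\,p>0$, where $|r|<1$, so the identity holds there. In (\ref{lap1}), the remainder of (\ref{early}) is integrable and the $\bar\alpha$ term has a transform that is regular at $p=i$. In (\ref{lap3}) we replaced $T_m$ by its asymptotic form, and the sum by an integral. Both errors are bounded by a multiple of $\sum_{m\ge1}(|\eta|+1/m)e^{-m{\rm Re}\,\eta}$, which is $O(|\ln\epsilon|)$.

\section{Cubic and Yukawa couplings}

The coupling $\phi\,\mathcal O$ of (\ref{langevin}) is the simplest application. Here
\[
\Omega=0,\qquad M=\begin{pmatrix}m_\phi^2&-\lambda^T\\-\lambda&\mu^2\end{pmatrix}.
\]
Our assumption holds if the physical mass, defined by $m_*^2=m_\phi^2-G(-m_*^2)$, lies below $9/4$ and below the support of $\rho$. Then $\nu^2=9/4-m_*^2$, and $u=v$ is the unit vector along $(1,\lambda/(\mu^2-m_*^2))$. Every factor in (\ref{T}) is the identity, so
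\begin{equation}
\Delta_k\simeq\frac{\Delta_k^{(\nu)}}{1+B},\qquad B=-G'(-m_*^2).
\label{pot}
\end{equation}
This is the known contribution of the leading pole of the resummed propagator \cite{dS}.

Our derivation also isolates the quantity considered in \cite{CG}, which is the solution of (\ref{langevin}) with vanishing initial data. It is the part of $W$ that contains the oscillators of the environment. Since $\alpha$ is parallel to $v$, it carries a fraction $1-v_\phi^2$ of the power:
\begin{equation}
\Delta_k^{\rm noise}\simeq\frac B{(1+B)^2}\,\Delta_k^{(\nu)} .
\label{noise}
\end{equation}
Once dissipation is included, therefore, the noise can never generate more than a quarter of the free spectrum.

As an example, take a conformal operator of dimension $d$, whose two point function is $\mathcal C$ times the chordal distance to the power $-2d$. Its harmonic coefficients are \cite{GK}
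\begin{equation}
G_{\rm conf}\big(l(l+3)\big)=h\,\frac{\Gamma(l+d)}{\Gamma(l+4-d)},\qquad
h=\frac{4^{2-d}\pi^2\,\Gamma(2-d)}{\Gamma(d)}\,\mathcal C .
\label{cft}
\end{equation}
For $\mathcal O=g\varphi^2/2$, with $\varphi$ a conformally coupled scalar, we have $d\to2$ and $\mathcal C=g^2/32\pi^4$. The divergence is independent of $l$ and is absorbed in $m_\phi^2$. For $m_*=0$ we get
\[
B=\frac{g^2}{48\pi^2H^2}\left(\frac{\pi^2}6-1\right).
\]
At small $g$, (\ref{noise}) then has the form $g^2/k^3$ found in \cite{CG}. For $\mathcal O=f\bar\Psi\Psi$, the flat space limit $d\rho/d\mu^2\simeq f^2\mu^2/8\pi^2$ gives $B=(f^2/4\pi^2)[\ln(\Lambda/H)+O(1)]$. In this case the noise induced amplitude depends on the ultraviolet cutoff, an effect that is missing from the estimate in \cite{CG}.

\section{Derivative coupling}

\subsection{An arbitrary environment}

We now turn to a case where the product is nontrivial. The inflaton Lagrangian is
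\begin{equation}
\frac12(\dot\phi-\mathcal O)^2-\frac{(\nabla\phi)^2}{2a^2},
\label{der}
\end{equation}
and we assume that the support of $\rho$ stays away from $\mu^2=0$. A coupling $-\dot\phi\,\mathcal O$ alone is brought to this form by completing the square. This adds $\lambda\lambda^T$ to the mass matrix of the environment, and so replaces its bare function $G_{\rm b}$ by
\begin{equation}
G=\frac{G_{\rm b}}{1+G_{\rm b}} .
\label{dress}
\end{equation}

After a partial integration, (\ref{der}) has the form (\ref{action}) with
\[
\Omega=\frac12\begin{pmatrix}0&-\lambda^T\\ \lambda&0\end{pmatrix},\qquad
M=\begin{pmatrix}0&-\frac32\lambda^T\\-\frac32\lambda&\mu^2-\lambda\lambda^T\end{pmatrix}.
\]
It follows that
\begin{equation}
K(l+\tfrac32)\begin{pmatrix}\phi\\ \sigma\end{pmatrix}
=\begin{pmatrix}l\,U\\ [l(l+3)+\mu^2]\sigma-\lambda U\end{pmatrix},\qquad
U=(l+3)\phi+\lambda\cdot\sigma .
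\label{Kder}
\end{equation}
This is triangular in the variables $(U,\sigma)$. It is invertible unless $l=0$, $l=-3$, or $-l(l+3)$ lies in the support of $\rho$. Our assumption therefore holds at every coupling, with
\[
\nu=\tfrac32,\qquad u=(1,0),\qquad v=\big(1-G(0),\,3\lambda/\mu^2\big).
\]
The spectrum is exactly scale invariant, $\Delta_k=R\,H^2/2k^3$.

Put $s_m=2m(2m+3)$ and $G_m=G(s_m)$, and write
\[
T_m=\left(y_m-\frac{Q_m}{2m+3},\;\sigma_m\right),\qquad Q_m=\lambda\cdot\sigma_m .
\]
We use (\ref{Kder}) at $l=2m$ and at $l=-2m-3$. The environment component of (\ref{T}) becomes $(s_m+\mu^2)(\sigma_m-\sigma_{m-1})=(4m+3)y_m\lambda$. Together with the inflaton component, this leaves a recursion for two numbers:
\begin{equation}
Q_m=Q_{m-1}+C_my_m,\qquad y_{m+1}=y_m-L_mQ_m,\qquad y_0=1,\quad Q_{-1}=0,
\label{ladder}
\end{equation}
\[
C_m=(4m+3)G_m,\qquad L_m=\frac1{2m+2}+\frac1{2m+3}.
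\]

On the plane spanned by the inflaton direction and $\lambda$, the eigenvalues of $\Omega$ are $\pm i|\lambda|/2$. On its complement $\Omega$ vanishes. To find the projection of $T_m$ on the complement, define $e_m=\lambda/[(s_m+\mu^2)G_m]$. These vectors satisfy $\lambda\cdot e_m=1$ and tend to $\lambda/|\lambda|^2$. Summation by parts gives
\[
\sigma_m=\sum_{j\le m}(Q_j-Q_{j-1})e_j=Q_me_{m+1}-\sum_{j\le m}Q_j(e_{j+1}-e_j).
\]
The last sum is orthogonal to $\lambda$, while the term before it becomes parallel to $\lambda$. Finally, $\kappa_m=\sqrt{C_m/L_m}$ tends to $|\lambda|$. Equation (\ref{main}) now reads
\begin{equation}
\boxed{\;R=\frac\pi2\coth\!\left(\frac{\pi|\lambda|}2\right)I+\Big|\sum_{m\ge0}Q_m(e_{m+1}-e_m)\Big|^2,\qquad
I=\lim_{m\to\infty}\left(\kappa_my_m^2+\frac{Q_{m-1}^2}{\kappa_m}\right)}
\label{Rder}
\end{equation}
The inner products are $e_m\cdot e_n=(G_m^{-1}-G_n^{-1})/(s_m-s_n)$, understood as a derivative when $m=n$. Thus $R$ is determined by the values and slopes of $G$ at the even harmonics of the sphere.

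As a check, let the environment be a single field of mass $\mu$. The second term of (\ref{Rder}) vanishes. With $\omega=|\lambda|/2$ and $n_\pm=\frac34\pm\frac12\sqrt{9/4-\mu^2}$, eliminating $Q_m$ gives
\[
-\omega^2y_m=\frac{(m+n_+)(m+n_-)}{2m+\frac32}
\left[\frac{(m+1)(m+\frac32)}{2m+\frac52}(y_{m+1}-y_m)-\frac{m(m+\frac12)}{2m+\frac12}(y_m-y_{m-1})\right].
\]
This is the recursion for Wilson polynomials with parameters $(0,1,n_+,n_-)$. Their large degree asymptotics \cite{Wilson} are
\[
y_m={}_4F_3\!\left(\begin{matrix}-m,\,m+\frac32,\,i\omega,\,-i\omega\\ 1,\,n_+,\,n_-\end{matrix};1\right)
=2\,{\rm Re}\,\frac{\Gamma(n_+)\Gamma(n_-)\Gamma(2i\omega)\,m^{2i\omega}}{\Gamma(i\omega)\Gamma(1+i\omega)\Gamma(n_++i\omega)\Gamma(n_-+i\omega)}+o(1).
\]
The squared amplitude of this oscillation is $I/|\lambda|$. Since $|2\Gamma(2i\omega)/\Gamma(i\omega)\Gamma(1+i\omega)|^2=\tanh(\pi\omega)/\pi\omega$, we obtain
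\[
R=\left|\frac{\Gamma(n_+)\Gamma(n_-)}{\Gamma(n_++i\omega)\Gamma(n_-+i\omega)}\right|^2 ,
\]
which is eqn.~(32) of \cite{HMPS}.

\subsection{A conformal environment}

For a composite operator $|\lambda|$ diverges with the cutoff, but (\ref{Rder}) can survive. Suppose that
\begin{equation}
G(0)<\infty,\qquad \rho([0,s])\ge{\rm const}\cdot s^\gamma\quad\text{for large }s,\quad 0<\gamma<1 .
\label{uvcond}
\end{equation}
We show in the Appendix that if $\rho$ is cut off at $\mu=\Lambda$, then $R$ has a finite limit as $\Lambda\to\infty$. The limit is (\ref{Rder}), evaluated with the uncut $G$ and with the hyperbolic cotangent replaced by $1$.

This applies to the coupling $\dot\phi\,\mathcal O$ to a conformal operator with $1<d<2$, the range in which the mixing is relevant and can become strong at the Hubble scale. Here $G_{\rm b}$ is (\ref{cft}), and $h$ is the squared coupling in Hubble units. The function $G_{\rm b}$ has the form (\ref{G}), with support in $\mu^2>2$ \cite{KL}. So does (\ref{dress}), since it maps the upper half plane to the lower one, is analytic and positive for $s\ge-2$, and vanishes at infinity. Moreover $G\sim hs^{d-2}$, so Karamata's Tauberian theorem \cite{BGT} gives (\ref{uvcond}) with $\gamma=d-1$. The spectrum at any coupling is therefore given by (\ref{ladder}) and (\ref{Rder}), with
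\begin{equation}
\frac1{G_m}=1+\frac{\Gamma(2m+4-d)}{h\,\Gamma(2m+d)} .
\label{Gcft}
\end{equation}

At large $h$ the recursion can be solved asymptotically. The result, also proved in the Appendix, is that for fixed $d$ and $h\to\infty$,
\begin{equation}
\boxed{\;\Delta_k=\frac{H^2}{2k^3}\;\frac{(2q)^{1+1/q}}\pi\,\Gamma\!\left(1+\frac1{2q}\right)^2h^{1/(2q)}\,[1+o(1)],\qquad q=3-d\;}
\label{strong}
\end{equation}
A strongly mixed conformal sector thus enhances the spectrum by a power of the coupling, and the exponent measures the dimension of the operator.

The two ends of the range provide checks. At $d=1$ the operator is a free field with $h=|\lambda|^2$, and the enhancement factor in (\ref{strong}) becomes $\pi\sqrt{|\lambda|}/\Gamma(3/4)^2$. This is the known strong mixing limit \cite{strongmix}. At $d=2$ with $h$ fixed, $G_{\rm b}=h$ is a contact term, which produces a sound speed $c_s=(1+h)^{-1/2}$. The factor becomes $\sqrt h$, in agreement with the familiar $1/c_s$.

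\section{Conclusions}

We have obtained the late time spectrum of the linear open inflaton for a general de Sitter invariant environment, with no expansion in the noise or the dissipation and no truncation at horizon crossing. Formula (\ref{main}) covers potential and derivative couplings, separately or together, and any number of fields. At strong derivative mixing, exact spectra were to our knowledge available only for two fields.

The two kinds of coupling behave very differently. For potential couplings the noise induced power is at most a quarter of the free power, and the small amplitude found in \cite{CG} is only the noise induced part of (\ref{pot}). For derivative couplings the spectrum stays scale invariant, and in a conformal environment it grows without bound according to (\ref{strong}).

The results have definite limits. We assumed constant couplings, a common propagation speed in (\ref{action}), and a fixed background. We kept only the two point function of the environment, which at strong mixing requires its higher cumulants to be small, as they are for many species. The cutoff was removed for derivative couplings only under (\ref{uvcond}). A comoving infrared cutoff breaks de Sitter invariance, so the logarithmic tilts of \cite{CG}, including that of its electromagnetic model, are outside our treatment, although a mass regulator is allowed. Nor have we revisited the consistency of histories. Higher correlators in a strongly mixed continuum are the natural next problem.

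\appendix

\section{Adiabatic estimates}

In this appendix we prove the two statements used in Section IV B. Both rest on an adiabatic invariant of the recursion (\ref{ladder}), which we control by a variant of the bounded variation argument for orthogonal polynomials \cite{MN}.

\subsection{The invariant}

Consider any recursion of the form (\ref{ladder}) with positive $C_m$ and $L_m$. Define
\[
\theta_m=\sqrt{C_mL_m},\qquad w_m=\sqrt{1-\theta_m^2/4},\qquad
X_m=\frac1{\theta_m}\ln\frac{\kappa_{m+1}}{\kappa_m},\qquad V_m=\ln\frac{C_{m+1}}{C_m},
\]
\[
\zeta_m=\sqrt{\kappa_mw_m}\,y_m+i\,\frac{Q_{m-1}+C_my_m/2}{\sqrt{\kappa_mw_m}},\qquad
|\zeta_m|^2=\frac{\kappa_my_m^2+Q_{m-1}^2/\kappa_m+\theta_my_mQ_{m-1}}{w_m}.
\]
Suppose that on some range of $m$ we have $\theta_m\le3/2$, that $\theta$ has total variation $O(1)$, and that the suprema and total variations of $X$ and $V$ are at most a small number $\eta$. We claim that $|\zeta_m|^2$ is constant on this range up to a factor $1+O(\eta)$.

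One step of the recursion is the composition of three area preserving maps of the $\zeta$ plane. The first is a rotation, whose angle has sine $\theta w$. The second is a shear by $\theta(e^V-1)/2w$. The third is a squeeze by $(e^{\theta X}w_{m+1}/w_m)^{1/2}$, where $\theta_{m+1}=\theta e^{V-\theta X}$. Hence $\zeta_{m+1}=\mathcal A\zeta_m+\mathcal B\bar\zeta_m$, with $\mathcal A$ and $\mathcal B$ smooth functions of $(\theta,X,V)$.

All three maps are the identity at $\theta=0$, so $\mathcal B/\theta$ and ${\rm Im}\,\mathcal A/\theta$ are smooth as well. At $X=V=0$ they equal $0$ and $w$. Thus $\beta=\mathcal B/{\rm Im}\,\mathcal A$ is smooth for small $X,V$ and vanishes at $X=V=0$. The sequence $\beta_m$ therefore has supremum and total variation $O(\eta)$.

An area preserving linear map $S$ preserves the quadratic form $\det(\zeta,S\zeta)$. For our step this form is proportional to $E_m(\zeta)=|\zeta|^2+{\rm Im}(\beta_m\bar\zeta^2)$. It follows that
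\[
E_{m+1}(\zeta_{m+1})=E_m(\zeta_m)\left[1+O(|\beta_{m+1}-\beta_m|)\right].
\]
Multiplying these relations proves the claim.

\subsection{Removing the cutoff}

Assume (\ref{uvcond}), let $n$ be large, and take $m\ge n$ and $n\le\Lambda\le\infty$. All constants below are independent of $\Lambda$. Put $\epsilon_m=\min(1,\Lambda/m)$. With a prime denoting $d/d\ln s$, the representation (\ref{G}) gives
\[
|(sG)''|\le(sG)'\le sG\,\min(1,\Lambda^2/s),\qquad sG\ge\tfrac12\rho\big([0,\min(s,\Lambda^2)]\big).
\]
Now $\kappa_m^2$ is $s_mG_m$ times a rational function of $m$ that tends to $1$. Treating $m$ as continuous, we find
\[
\partial_m\ln\kappa=O(\epsilon_m/m),\qquad \partial_m^2\ln\kappa=O(\epsilon_m/m^2),\qquad
\kappa_m\ge{\rm const}\cdot\min(m,\Lambda)^\gamma .
\]
Since $\theta=\kappa L$, it follows that
\begin{equation}
X=O(\epsilon_m/\kappa_m),\qquad \partial_mX=O(\epsilon_m/m\kappa_m),\qquad V=O(1/m),\qquad \partial_mV=O(1/m^2).
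\label{XV}
\end{equation}
Also, $\theta_m$ is the decreasing sequence $\sqrt{G_m}$ times a factor that increases to $2$, and it tends to zero uniformly in $\Lambda$. The invariant therefore applies on $m\ge n$ with $\eta=O(n^{-\gamma})$. So $I$ exists, also for $\Lambda=\infty$, and $I=|\zeta_n|^2[1+O(n^{-\gamma})]$. As $\zeta_n$ is a continuous function of $G_0,\dots,G_n$, we conclude that $I$ tends to its uncut value.

For the second term of (\ref{Rder}), note that $|e_m|^2=-G'(s_m)/G_m^2\le1/(s_mG_m)$, where the prime is now $d/ds$. The function $(s_{m+1}+\mu^2)/(s_m+\mu^2)$ varies by $O(\epsilon_m/m)$ over the support of $\rho$, and $G_m/G_{m+1}$ is a weighted mean of it. Hence
\begin{equation}
|e_{m+1}-e_m|=O(\epsilon_m/m)\,|e_m| .
\label{de}
\end{equation}
The invariant gives $Q_m=O(\sqrt{I\kappa_m})$, so
\begin{equation}
|Q_m(e_{m+1}-e_m)|=O\!\left(\frac{\epsilon_m\sqrt I}{m\sqrt{\kappa_m}}\right).
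\label{tail}
\end{equation}
The tail of the series is thus $O(n^{-\gamma/2})$, uniformly in $\Lambda$. Each term converges in $L^2(\rho)$ as $\Lambda\to\infty$, and therefore so does the sum. Since $|\lambda|\to\infty$, the hyperbolic cotangent tends to $1$, which completes the proof.

\subsection{Strong coupling}

Take (\ref{Gcft}) with $\Lambda=\infty$. Put $c_m^2=1-G_m$ and $\ell=h^{1/(2q)}$, and let $m_1$ be the last index with $c_m^2\le1/2$. We write $\asymp$ for equality up to factors bounded above and below independently of $h$ and $m$. Stirling's formula gives $m_1\asymp\ell^{q/(q-1)}\gg\ell$, and
\[
c_m\asymp\frac{(m+1)^{q-1}}{\ell^q}\quad(m\le m_1),\qquad
\kappa_m\asymp m\left(\frac{m_1}m\right)^{q-1}\quad(m\ge m_1).
\]
The first and second derivatives of $\ln c_m$ and $\ln G_m$ are $O(1/m)$ and $O(1/m^2)$, uniformly in $h$.

For $m\ll m_1$ the parameter $\theta_m$ approaches $2$, so we change variables. The quantity $z_m=y_m+Q_{m-1}/(2m+1)$ satisfies
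\[
(2m+1)y_m+2m\,y_{m-1}=(4m+1)z_m,\qquad (2m+2)z_{m+1}+(2m+1)z_m=(4m+3)c_m^2y_m .
\]
Let $P_m=\Gamma(m+\frac12)/(\sqrt\pi\,m!)$, and set $z_m=(-1)^mP_mZ_m$ and $y_m=(-1)^mY_m/[(2m+1)P_m]$. Then
\begin{equation}
Y_m=Y_{m-1}+\tilde C_mZ_m,\qquad Z_{m+1}=Z_m-\tilde L_mY_m,\qquad Z_0=1,\quad Y_{-1}=0,
\label{dual}
\end{equation}
\[
\tilde C_m=(4m+1)P_m^2=\frac4\pi\,[1+O(1/m)],\qquad
\tilde L_m=\frac{(4m+3)c_m^2}{(2m+1)^2P_m^2}=\pi c_m^2\,[1+O(1/m)] .
\]
This is again of the form (\ref{ladder}), with $\tilde\theta_m$ increasing and smaller than $2c_m$. We call its invariant $|\tilde\zeta_m|^2$, and follow the solution through three ranges.

\emph{First range.} Put $r=2m/\ell$, $Y_m=(2\ell/\pi)\Phi(r)$ and $Z_m=\Phi'(r)$. On a fixed interval $r\le r_0$, (\ref{dual}) is an Euler scheme of step $2/\ell$ for
\[
\Phi''+r^{2q-2}\Phi=0,\qquad \Phi(0)=0,\quad\Phi'(0)=1 .
\]
Its coefficients are bounded and converge for each $r>0$, so by Gronwall's inequality it converges as $h\to\infty$. The limit is
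\[
\Phi=(2q)^{1/(2q)}\,\Gamma\!\left(1+\frac1{2q}\right)\sqrt r\,J_{1/(2q)}(r^q/q).
\]
At $r=r_0$ we obtain $\pi|\tilde\zeta|^2/2\ell\to r_0^{1-q}\Phi'^2+r_0^{q-1}\Phi^2$. As $r_0\to\infty$, this tends to
\[
R_q=\frac{(2q)^{1+1/q}}\pi\,\Gamma\!\left(1+\frac1{2q}\right)^2 .
\]

\emph{Second range.} For $r_0\ell/2\le m\le m_1$ we have $\tilde X=O(1/mc_m)$ and $\partial_m\tilde X=O(1/m^2c_m)$, while $\tilde V$ obeys the bounds in (\ref{XV}). Since $c_m$ increases, $|\tilde\zeta_m|^2$ is constant up to a factor $1+O(r_0^{-q})$.

\emph{Third range.} At $m=m_1$, both $c_m^2$ and $G_m$ equal $\frac12+O(1/m_1)$. Expressing the two invariants through $y_m$ and $y_{m-1}$, one finds that each equals $m(y_m^2+y_{m-1}^2)[1+O(1/m_1)]$ there. For $m\ge m_1$ the bounds (\ref{XV}) hold with $\epsilon_m=1$, so $|\zeta_m|^2$ is constant up to a factor $1+O(1/m_1)$.

Letting first $h\to\infty$ and then $r_0\to\infty$, we conclude that $\pi I/2\ell\to R_q$.

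It remains to show that the series in (\ref{Rder}) has norm $o(\sqrt\ell)$. By (\ref{tail}), the terms with $m\ge m_1$ contribute $O(\sqrt{\ell/m_1})$. For $m\le m_1$, the first two ranges with a fixed $r_0$ give $Y_m=O(\sqrt{\ell/c_m})$. Hence, for $m<m_1$,
\[
Q_m=\frac{y_m-y_{m+1}}{L_m}=O\!\left(\sqrt{(m+1)\ell/c_m}\right),\qquad
|e_m|^2=\frac{d}{ds}\frac1G\Big|_{s_m}=O\!\left(\frac{c_m^2}{(m+1)^2}\right).
\]
Because $\mu^2>2$, the bound (\ref{de}) holds down to $m=0$ with $1/(m+1)$ in place of $\epsilon_m/m$. The $m$th term of the series is therefore $O(\sqrt{\ell c_m}\,(m+1)^{-3/2})$. Each $c_m$ is at most $1$ and tends to zero as $h\to\infty$, so the sum is $o(\sqrt\ell)$ by dominated convergence. Thus $R=R_q\,\ell\,[1+o(1)]$, which is (\ref{strong}).

\end{document}
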